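\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}

\newcommand\Par{\mathrm{Par}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\ii{\mathrm{i}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Gbar{\overline{G}}

\title[Grothendieck random partitions for positive $\beta$]{Limit shapes of Grothendieck random partitions for positive $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Grothendieck random partition is a partition whose probability is
proportional to a product of two symmetric Grothendieck polynomials with a
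common parameter $\beta$. Gavrilova and Petrov found its limit shape for
$\beta<0$. They conjectured that the result extends to positive $\beta$, where
the Schur process behind their proof has negative weights. We prove this
conjecture. By uncrowding the two polynomials one column at a time, we realize
the partition as a cross-section of another Schur process, whose weights are
nonnegative. We also find a phase transition. Above an explicit value of
$\beta$, part of the limit shape is a rational arc, and along this arc the rows
have Tracy--Widom fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

Gavrilova and Petrov \cite{GP} introduced Grothendieck measures on partitions as
a deformation of Okounkov's Schur measures \cite{Ok}. These measures are built
from symmetric Grothendieck polynomials, which are generating functions of
set-valued tableaux \cite{Buch} and partition functions of the five-vertex model
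\cite{MS}. Gavrilova and Petrov showed that the measures are not determinantal
in general. Nevertheless they found the limit shape when the deformation
parameter $\beta$ is negative. For positive $\beta$ they left a conjecture, and
our main purpose is to prove it.

We begin with the definitions. Let $\Par_N$ be the set of partitions with at most
$N$ parts, and let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $\lambda\in\Par_N$ put
\[
G_\lambda(x)=\frac{\det\big(x_i^{\lambda_j+N-j}(1-\beta x_i)^{j-1}\big)_{i,j=1}^N}{\Delta(x)},
\qquad
\Gbar_\lambda(y)=\frac{\det\big(y_i^{\lambda_j}(y_i-\beta)^{N-j}\big)_{i,j=1}^N}{\Delta(y)}.
\]
Suppose that $x_i,y_j>0$, $x_iy_j<1$ and $\beta\le y_j$ for all $i,j$. Then
\begin{equation}\label{eq:measure}
\mathcal M(\lambda)=
\frac{\prod_{i,j=1}^N(1-x_iy_j)}{\prod_{i=1}^N(1-\beta x_i)^{N-1}}\,
G_\lambda(x)\,\Gbar_\lambda(y)
\end{equation}
is a probability measure on $\Par_N$, called the \emph{Grothendieck measure}
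\cite[Section~1.2]{GP}. It is \emph{homogeneous} if all $x_i$ equal $x$ and all
$y_j$ equal $y$. In limit theorems we take the homogeneous measure, fix
$x,y,\beta$, and let $N\to\infty$.

\begin{thm}\cite[Section~1.5]{GP}\label{thm:GP}
Let $\beta<0$. Rotate the Young diagram of $\lambda$ by $45^\circ$ and scale it
by $1/N$. Then its boundary converges pointwise in probability to a
deterministic curve.
\end{thm}

The proof reads the $r$th row of $\lambda$ from the $r$th level of a Schur
process \cite{OR}. The curve is therefore a cross-section of a limit surface,
and it is governed by a cubic equation. To write this down, let $\HH$ be the
open upper half-plane. For $0<\tau<1$ and $\kappa>0$ put $\xi=1+\kappa-\tau$ and
\begin{equation}\label{eq:S}
S(z)=\log(z-x)-\log(1-yz)+(1-\tau)\log(1-\beta z)-\xi\log z,\qquad z\in\HH,
\end{equation}
with principal branches. The cubic equation is $S'(z)=0$. When it has a root
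$z\in\HH$, row $\tau N$ has limiting length $\kappa N$ precisely if
$\im S(z)=\pi\tau$.

For $\beta>0$ this Schur process has negative weights and the argument breaks
down, although $\mathcal M$ is still a probability measure. The conjecture of
Gavrilova and Petrov, in our words, is the following.

\begin{conj}\cite[Sections~1.4 and~5]{GP}\label{conj:GP}
Theorem~\ref{thm:GP} and the description of the curve by the cubic equation
remain valid for those $\beta>0$ for which the weights \eqref{eq:measure} are
nonnegative.
\end{conj}

Both ends of the range $0\le\beta\le y$ are understood. At $\beta=0$ we have a
Schur measure. At $\beta=y$ we have the law at time $N$ of an exclusion process
with geometric jumps \cite{IMS}. This process is a form of geometric last
passage percolation, and its limit shape is the parabola
$\sqrt\tau+\sqrt{(1-xy)\kappa}=\sqrt{xy}$ by \cite{Joh}. Limit shapes of the
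five-vertex model in bounded domains were studied with the Bethe ansatz in
\cite{dGKW}. We know of no earlier limit shape theorem for \eqref{eq:measure}
with $0<\beta<y$.

The answer depends on the position of $\beta$ relative to
\[
\beta_c=\frac{y}{1+xy}.
\]
Define
\begin{gather}
g(z)=\frac{(1-xy)\,z\,(1-\beta z)}{(z-x)(1-yz)},\notag\\
\hat\tau(z)=1-\frac{(\beta z-1)^2}{\beta}\left(\frac{y}{(yz-1)^2}-\frac{x}{(z-x)^2}\right),
\qquad
\hat\kappa(z)=\frac1\beta\left(\frac{x(1-\beta x)}{(z-x)^2}-\frac{y-\beta}{(yz-1)^2}\right).
\label{eq:arc}
\end{gather}
For $\beta_c<\beta<y$ we also put
\[
z_*=\frac{1-x\rho_*}{y-\rho_*},\qquad\text{where}\quad
\rho_*=\left(\frac{y(y-\beta)}{x(1-\beta x)}\right)^{1/3}.
\]

\begin{thm}\label{thm:main}
Let $0<\beta<y$. Let $\mathcal C$ be the set of points
$(\tau,\kappa)\in(0,1)\times(0,\infty)$ that satisfy one of the following
conditions.
\begin{enumerate}
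\item[(a)] There is $z\in\HH$ with $S'(z)=0$ and $\im S(z)=\pi\tau$.
\item[(b)] We have $\beta>\beta_c$ and $(\tau,\kappa)=(\hat\tau(z),\hat\kappa(z))$
for some real $z\ge z_*$.
\end{enumerate}
For each $\tau\in(0,1)$ there is at most one $\kappa$ with
$(\tau,\kappa)\in\mathcal C$. Call it $\Lambda(\tau)$, and put $\Lambda(\tau)=0$
if there is none. Then
\[
\lambda_{\lceil\tau N\rceil}/N\longrightarrow\Lambda(\tau)\quad\text{in probability},
\]
and the rotated and scaled boundary of $\lambda$ converges uniformly in
probability. At a point of type \textup{(a)},
\begin{equation}\label{eq:ode}
\Lambda'(\tau)=1-\frac{\arg(z-1/\beta)}{\arg z}.
\end{equation}
\end{thm}

Theorem~\ref{thm:main} proves Conjecture~\ref{conj:GP}. On the arc (b) the cubic
has a multiple real root $z$, and the slope $-1/(\beta z-1)$ of the arc is the
limiting value of \eqref{eq:ode}. The arc needs a separate argument. Indeed, for
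$\beta>\beta_c$ the equation $\im S=\pi\tau$ holds, with a real root, on an open
set of points $(\tau,\kappa)$, so it does not determine the curve there.

We can also identify the fluctuations along the arc. Let $F_2$ be the GUE
Tracy--Widom distribution function \cite{TW}.

\begin{thm}\label{thm:TW}
Let $\beta_c<\beta<y$ and $z>z_*$. Put $\tau=\hat\tau(z)$,
$\kappa=\hat\kappa(z)$ and
\[
\sigma=\left(\frac{z^2g''(z)}{2(\beta z-1)}\right)^{1/3}.
\]
Then for every real $s$,
\[
\lim_{N\to\infty}\PP\big(\lambda_{\lceil\tau N\rceil}\ge\kappa N-s\sigma N^{1/3}\big)=F_2(s).
\]
\end{thm}

Both theorems come from an exact description of $\mathcal M$, which does not
require homogeneity. Let $\beta>0$ and put
\begin{equation}\label{eq:uv}
u_i=\frac{x_i}{1-\beta x_i},\qquad v_j=y_j-\beta .
\end{equation}
Then $u_i>0$, $v_j\ge0$ and $u_iv_j<1$. Write $s_\mu$ for the Schur polynomial
in $N$ variables. A \emph{vertical strip} is a skew diagram with at most one
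cell in each row. Let $\mu^{(0)}\subseteq\mu^{(1)}\subseteq\cdots$ be the Markov
chain on $\Par_N$ that adds a vertical strip at each step, with
\begin{equation}\label{eq:chain}
\PP(\mu^{(0)}=\mu)=s_\mu(u)s_\mu(v)\prod_{i,j}(1-u_iv_j),\qquad
\PP(\mu\to\nu)=\frac{\beta^{|\nu/\mu|}\,s_\nu(u)}{s_\mu(u)\prod_i(1+\beta u_i)}.
\end{equation}
This is a Schur process with nonnegative weights. In the homogeneous case the
points $\mu^{(k)}_j+N-j$ are the noncolliding Bernoulli walkers of \cite{KOR},
started from a random configuration.

\begin{thm}\label{thm:process}
Let $0<\beta\le\min_jy_j$, and define
\begin{equation}\label{eq:cut}
\lambda_r=\sup\{k\ge0:\mu^{(k)}_r\ge k\},\qquad 1\le r\le N.
\end{equation}
Then $\lambda$ is almost surely a partition, and its law is the Grothendieck
measure \eqref{eq:measure}.
\end{thm}

In other words, the $k$th \emph{column} of $\lambda$ is the $k$th column of
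$\mu^{(k)}$. The idea of taking a cross-section of a Schur process is from
\cite{GP}, where it is credited to a talk of Kenyon. The new point is that
passing from rows to columns, together with \eqref{eq:uv}, removes the signs.

Our proof of Theorem~\ref{thm:process} takes its column-by-column arrangement from the method by which Kim, Schlosser
and Yoo \cite{KSY} counted standard barely set-valued tableaux of shifted shape.
They move the extra entry of a tableau one column at a time, by a variant of the
uncrowding algorithm of \cite{RTY}. After cutting along the diagonal they are
left with an alternant times a symmetric factor, which the Pieri rule expands in
terms of ordinary tableaux. We apply the Pieri rule to alternants in which only
some of the columns have been uncrowded, and the two resulting expansions fit
together along the cut \eqref{eq:cut}. Related Schur expansions of Grothendieck
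polynomials are in \cite{Len,HJKSS}, and uncrowding in the five-vertex model is
studied in \cite{JNS}. The substitution $x\mapsto x/(1-\beta x)$ appears in
Yeliussizov's duality \cite{Yel}.

Section~\ref{sec:prelim} collects what we need about Schur measures.
Theorem~\ref{thm:process} is proved in Section~\ref{sec:process}. In
Section~\ref{sec:count} we count the walkers to the right of a given site.
These counts give Theorem~\ref{thm:main} in Section~\ref{sec:shape} and
Theorem~\ref{thm:TW} in Section~\ref{sec:TW}.

\section{Preliminaries}\label{sec:prelim}

This section records two known facts about Schur measures. All partitions lie in
$\Par_N$, and closed contours are oriented counterclockwise.

The Cauchy identity and the Pieri rule state that
\[
\sum_\mu s_\mu(u)s_\mu(v)=\prod_{i,j}\frac1{1-u_iv_j},\qquad
s_\mu(u)\prod_i(1+\beta u_i)=\sum_{\nu}\beta^{|\nu/\mu|}s_\nu(u),
\]
where $\nu/\mu$ runs over vertical strips. Hence \eqref{eq:chain} defines a
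Markov chain. Now take all $u_i=u$ and all $v_j=v$, and put
\[
H(t)=\frac{(1+\beta t)^k}{(1-vt)^N},\qquad \varphi(t)=(t-u)^NH(t).
\]
The same two identities give
\begin{equation}\label{eq:marginal}
\PP(\mu^{(k)}=\mu)=\frac{c_\mu\, s_\mu(u,\dots,u)}{H(u)^N},
\qquad\text{where}\quad \prod_{i=1}^NH(t_i)=\sum_\mu c_\mu s_\mu(t).
\end{equation}

The first fact is Okounkov's formula \cite{Ok} for the correlation functions. We
derive it with the contours that we need.

\begin{prop}\label{prop:kernel}
The set $\{\mu^{(k)}_j+N-j:1\le j\le N\}$ is a determinantal point process on
$\mathbb Z_{\ge0}$ with kernel
\begin{equation}\label{eq:kernel}
K(a,b)=\frac1{(2\pi\ii)^2}\oint\!\!\oint
\frac{\varphi(t)}{\varphi(w)}\,\frac{w^b}{t^{a+1}}\,\frac{dw\,dt}{t-w},
\end{equation}
and $K^2=K$. Here $w$ runs over a small circle around $u$. The variable $t$ runs
over any simple closed curve that avoids this circle, surrounds $0$, and leaves
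$1/v$ outside.
\end{prop}
\begin{proof}
First replace $(u,\dots,u)$ by distinct numbers $u_i$ close to $u$. Put
$\ell_j=\mu_j+N-j$. The probability of $\mu$ is proportional to
$\det(u_i^{\ell_j})\det([t^{\ell_j}]\,t^{N-i}H(t))$. Let $p_i$ be the polynomial
of degree less than $N$ with $H(u_m)p_i(u_m)=\delta_{im}$. The functions
$a\mapsto[t^a]H(t)p_i(t)$ are biorthogonal to the functions $a\mapsto u_m^a$. By
\cite{Bor} the process is determinantal, with the projection kernel
$\sum_iu_i^b\,[t^a]H(t)p_i(t)$.

Write this sum as a sum of residues at $w=u_i$ and let $u_i\to u$. We get
\eqref{eq:kernel} with a small $t$-circle. The $t$-contour may be moved across
the $w$-circle, because the residue $w^{b-a-1}$ integrates to zero around $u$.
\end{proof}

The second fact is a law of large numbers due to Bufetov and Gorin. They write
the integral below as the finite sum obtained by expanding the power.

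\begin{prop}\cite[Theorem~5.1]{BG}\label{prop:BG}
For each $N$ let $\mu\in\Par_N$ be random, and let
$\Phi_N(t)=\EE[s_\mu(t)/s_\mu(1,\dots,1)]$ be analytic near $(1,\dots,1)$.
Suppose that $Q$ is analytic near $1$ and that, for each fixed $p$,
\[
N^{-1}\log\Phi_N(t_1,\dots,t_p,1,\dots,1)\longrightarrow Q(t_1)+\dots+Q(t_p)
\]
uniformly in a complex neighborhood of $(1,\dots,1)$. Then the moments of
$N^{-1}\sum_j\delta_{(\mu_j+N-j)/N}$ converge in probability to those of a
deterministic measure $m$, and
\[
\int a^p\,m(da)=\frac1{2\pi\ii\,(p+1)}\oint_{t=1}
\Big(tQ'(t)+\frac t{t-1}\Big)^{p+1}\frac{dt}t .
\]
\end{prop}

\section{A Schur process for positive $\beta$}\label{sec:process}

Our aim here is Theorem~\ref{thm:process}. We first interpolate between
Grothendieck polynomials and Schur polynomials, one column of the diagram at a
time.

Write $a_+=\max(a,0)$ and $\Pi=\prod_i(1+\beta u_i)$. For $k\ge0$ and
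$\alpha\in\Par_N$ define
\[
A^k_\alpha=\frac{\det\big(u_i^{\alpha_j+N-j}(1+\beta u_i)^{-(\alpha_j+1-k)_+}\big)}{\Delta(u)},
\qquad
B^k_\alpha=\frac{\det\big(v_i^{N-j+(\alpha_j-k)_+}(v_i+\beta)^{\min(\alpha_j,k)}\big)}{\Delta(v)}.
\]
In $A^k_\alpha$ with $k\ge1$, a cell in one of the first $k-1$ columns
contributes $u_i$, as in a Schur polynomial. Every other cell contributes
$x_i=u_i/(1+\beta u_i)$. We think of the first $k-1$ columns as uncrowded.

\begin{lem}\label{lem:ends}
We have $A^0_\alpha=G_\alpha(x)/\Pi$ and $B^0_\alpha=s_\alpha(v)$. If
$k>\alpha_1$, then $A^k_\alpha=s_\alpha(u)$ and $B^k_\alpha=\Gbar_\alpha(y)$.
\end{lem}
\begin{proof}
Since $1-\beta x_i=(1+\beta u_i)^{-1}$,
\[
x_i^{\alpha_j+N-j}(1-\beta x_i)^{j-1}=u_i^{\alpha_j+N-j}(1+\beta u_i)^{-\alpha_j-N+1},
\qquad \Delta(x)=\Pi^{1-N}\Delta(u).
\]
This gives the first identity. The others follow from the definitions and
$\Delta(v)=\Delta(y)$.
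\end{proof}

The next lemma consists of two partial Pieri rules.

\begin{lem}\label{lem:pieri}
For $k\ge0$,
\begin{equation}\label{eq:pieriA}
\Pi\,A^k_\alpha=\sum_\gamma\beta^{|\gamma/\alpha|}A^{k+1}_\gamma,
\end{equation}
where $\gamma/\alpha$ runs over the vertical strips lying in columns
$1,\dots,k$. Moreover,
\begin{equation}\label{eq:pieriB}
B^{k+1}_\gamma=\sum_\alpha\beta^{|\gamma/\alpha|}B^k_\alpha,
\end{equation}
where $\gamma/\alpha$ runs over the vertical strips lying in columns
$k+1,k+2,\dots$.
\end{lem}
\begin{proof}
Multiply the $i$th row of the matrix of $A^k_\alpha$ by $1+\beta u_i$. If
$\alpha_j\ge k$, its $j$th column becomes the $j$th column for
$A^{k+1}_\alpha$. If $\alpha_j<k$, it becomes
\[
u_i^{\alpha_j+N-j}+\beta u_i^{\alpha_j+1+N-j}.
\]
These two terms are the $j$th columns for $A^{k+1}_\gamma$ with
$\gamma_j=\alpha_j$ and with $\gamma_j=\alpha_j+1\le k$. Expand by
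multilinearity. If the resulting $\gamma$ is not a partition, then
$\gamma_{j+1}=\gamma_j+1\le k$ for some $j$, and columns $j$ and $j+1$ are
equal. This proves \eqref{eq:pieriA}.

If $\gamma_j\le k$, the $j$th columns for $B^{k+1}_\gamma$ and $B^k_\gamma$
agree. If $\gamma_j>k$, the $j$th column for $B^{k+1}_\gamma$ is
\[
v_i^{N-j+\gamma_j-k}(v_i+\beta)^k+\beta\,v_i^{N-j+\gamma_j-1-k}(v_i+\beta)^k .
\]
These two terms are the $j$th columns for $B^k_\alpha$ with $\alpha_j=\gamma_j$
and with $\alpha_j=\gamma_j-1\ge k$. Again a sequence $\alpha$ that is not a
partition produces two equal columns, and \eqref{eq:pieriB} follows.
\end{proof}

The two kinds of strips are complementary, which allows us to glue them. By a
\emph{chain} we mean a sequence of partitions indexed by $0,1,\dots,L$ in which
each step adds a vertical strip, possibly empty. Step $k$ leads from index $k$
to index $k+1$. For any chain,
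\begin{equation}\label{eq:mono}
\mu^{(k)}_r-k\quad\text{is weakly decreasing in $k$.}
\end{equation}
So for $L>\lambda_1$, whether \eqref{eq:cut} produces a given partition
$\lambda$ depends only on $\mu^{(0)},\dots,\mu^{(L)}$.

\begin{lem}\label{lem:glue}
Fix $\lambda\in\Par_N$ and $L>\lambda_1$. The formulas
$\alpha^{(k)}=\mu^{(k)}\cap\lambda$ and $\gamma^{(k)}=\mu^{(k)}\cup\lambda$ give
a bijection from the chains $(\mu^{(k)})$ satisfying \eqref{eq:cut} to the pairs
of chains $(\alpha^{(k)})$, $(\gamma^{(k)})$ such that
\begin{itemize}
\item $\alpha^{(L)}=\lambda$, and step $k$ of $\alpha$ adds cells only in columns
greater than $k$;
\item $\gamma^{(0)}=\lambda$, and step $k$ of $\gamma$ adds cells only in columns
at most $k$.
\end{itemize}
Under this bijection $\alpha^{(0)}=\mu^{(0)}$ and $\gamma^{(L)}=\mu^{(L)}$.
\end{lem}
\begin{proof}
By \eqref{eq:mono}, condition \eqref{eq:cut} is equivalent to
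\begin{equation}\label{eq:pause}
\mu_r^{(\lambda_r)}=\mu_r^{(\lambda_r+1)}=\lambda_r\qquad\text{for all $r$.}
\end{equation}
Assume this, and suppose that step $k$ adds a cell to row $r$. The cell is in
column $\mu^{(k+1)}_r$. If $k<\lambda_r$, it belongs to $\lambda$ and its column
is at least $k+1$. If $k\ge\lambda_r$, it is outside $\lambda$ and its column is
at most $k$. Thus the two chains have the stated properties.

Conversely, take such a pair. The conditions on the columns force
$\alpha^{(k)}_r=\lambda_r$ for $k\ge\lambda_r$, and $\gamma^{(k)}_r=\lambda_r$
for $k\le\lambda_r+1$. Put $\mu^{(k)}_r=\alpha^{(k)}_r$ if $k\le\lambda_r$, and
$\mu^{(k)}_r=\gamma^{(k)}_r$ otherwise. Each row grows by $0$ or $1$ at each
step, and \eqref{eq:pause} holds. Hence the rows with $\lambda_r\ge k$ have
$\mu^{(k)}_r\ge k$, and the others have $\mu^{(k)}_r<k$. The first group of rows
is taken from the partition $\alpha^{(k)}$ and the second from $\gamma^{(k)}$,
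so $\mu^{(k)}$ is a partition. The two constructions are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Fix $\lambda$ and $L>\lambda_1$. By \eqref{eq:chain}, a chain
$\mu^{(0)},\dots,\mu^{(L)}$ has probability
\[
\Pi^{-L}\prod_{i,j}(1-u_iv_j)\cdot
s_{\mu^{(0)}}(v)\,\beta^{|\mu^{(L)}/\mu^{(0)}|}\,s_{\mu^{(L)}}(u).
\]
By Lemma~\ref{lem:glue}, the probability that \eqref{eq:cut} gives $\lambda$ is
\[
\Pi^{-L}\prod_{i,j}(1-u_iv_j)
\Big(\sum_{(\alpha^{(k)})}\beta^{|\lambda/\alpha^{(0)}|}s_{\alpha^{(0)}}(v)\Big)
\Big(\sum_{(\gamma^{(k)})}\beta^{|\gamma^{(L)}/\lambda|}s_{\gamma^{(L)}}(u)\Big).
\]
Iterate Lemma~\ref{lem:pieri} and apply Lemma~\ref{lem:ends}, noting that
$\gamma^{(L)}_1<L$. The first sum is $B^L_\lambda=\Gbar_\lambda(y)$. The second
is $\Pi^LA^0_\lambda=\Pi^{L-1}G_\lambda(x)$. Since
$1-u_iv_j=(1-x_iy_j)/(1-\beta x_i)$, the probability equals
$\mathcal M(\lambda)$. These numbers add up to $1$, so the suprema in
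\eqref{eq:cut} are almost surely finite.
\end{proof}

\section{Counting the walkers}\label{sec:count}

From now on the measure is homogeneous and $0<\beta<y$. For $1\le r\le N$ and
$k\ge0$ put
\[
M=k+N-r,\qquad n(r,k)=\#\{j:\mu_j^{(k)}+N-j\ge M\}.
\]
By Theorem~\ref{thm:process} and \eqref{eq:mono},
\begin{equation}\label{eq:event}
\lambda_r\ge k\iff n(r,k)\ge r,
\end{equation}
and $n(r,k)$ is weakly decreasing in $k$. We shall find $n(r,k)$ to leading
order everywhere. In the region where the leading order does not decide
\eqref{eq:event}, we shall find it exactly.

The natural variable for the walkers is $w=z/(1-\beta z)$. This map preserves
$\HH$ and sends $0,x,1/y,1/\beta,\infty$ to $0,u,1/v,\infty,-1/\beta$,
respectively. Substitution in \eqref{eq:S} gives
\begin{equation}\label{eq:Sw}
S=\log(w-u)-\log(1-vw)+\kappa\log(1+\beta w)-\xi\log w+\log(1-\beta x).
\end{equation}
We use the same letter $S$ in both variables. Put
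\[
f(w)=\frac w{w-u}+\frac{vw}{1-vw}+\frac{\kappa\beta w}{1+\beta w},\qquad
P(z)=g(z)+\kappa(\beta z-1)-(1-\tau).
\]
Then
\begin{equation}\label{eq:fP}
w\frac{dS}{dw}=z(1-\beta z)\frac{dS}{dz}=f(w)-\xi=P(z).
\end{equation}
So the three roots of $P$ are the roots of the cubic equation. On the real
$z$-axis the function $\pi^{-1}\im S-\tau$ has the following boundary values:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
(-\infty,0)&(0,x)&(x,1/y)&(1/y,1/\beta)&(1/\beta,\infty)\\\hline
-\kappa&1-\tau&-\tau&1-\tau&0
\end{array}.
\end{equation}

\begin{lem}\label{lem:root}
For $\im\zeta<0$ the equation $f(w)=\zeta$ has exactly one solution $w(\zeta)$ in
$\HH$. As a map to the Riemann sphere, this solution extends continuously in
$(\zeta,\kappa)$ to $\im\zeta\le0$, $\kappa>0$. Put $w_c=w(\xi)$, and let $z_c$
be the corresponding root of $P$. Then:
\begin{enumerate}
\item if $P$ has a root in $\HH$, that root is $z_c$;
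\item if $z_c$ is a simple real root, then $P'(z_c)<0$;
\item $z_c\notin\{0,x,1/y,1/\beta,\infty\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $f$ maps the extended real line to itself, so the number of
solutions in $\HH$ is the same for all $\zeta$ with $\im\zeta<0$. As
$\zeta\to-\ii\infty$, the three solutions approach the poles $u$, $1/v$ and
$-1/\beta$. Only the residue at $u$ is positive, so only the solution near $u$
lies in $\HH$.

The set of limit values of $w(\zeta)$ at a boundary point $(\xi,\kappa)$ is
connected and consists of solutions of $f(w)=\xi$. Hence it is a single point,
which gives the continuous extension. Part (1) follows from uniqueness. For (2),
note that $w(\zeta)-w_c\sim(\zeta-\xi)/f'(w_c)$ and $dz/dw>0$. Part (3) holds
because $f(0)=0$ and $f(\infty)=\kappa$ differ from $\xi$, and the other three
points are poles of $f$.
\end{proof}

\begin{prop}\label{prop:LLN}
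If $r/N\to\tau\in(0,1)$ and $k/N\to\kappa>0$, then
$n(r,k)/N\to\pi^{-1}\im S(z_c)$ in probability.
\end{prop}
\begin{proof}
By \eqref{eq:marginal} we have $\Phi_N(t)=\prod_iH(ut_i)/H(u)$. So
Proposition~\ref{prop:BG} applies, and $tQ'(t)+t/(t-1)=f(ut)$. The moments of
$m$ grow at most exponentially. Hence $m$ has compact support, and the empirical
measures converge weakly to $m$ in probability. The walkers occupy distinct
integers, so $m$ has density at most $1$. Therefore
$n(r,k)/N\to m([\xi,\infty))$ in probability.

Let $C(\zeta)=\int(\zeta-a)^{-1}m(da)$. For large $|\zeta|$, summing the moments
and integrating by parts gives
\[
C(\zeta)=-\frac1{2\pi\ii}\oint_{w=u}\log\Big(1-\frac{f(w)}\zeta\Big)\frac{dw}w
=\log\frac{\tilde w}{u},
\]
where $\tilde w$ is the solution of $f(w)=\zeta$ near $u$. By analytic
continuation, $f(ue^{C(\zeta)})=\zeta$ whenever $\im\zeta<0$. The bound on the
density gives $0<\im C(\zeta)<\pi$ there, so $w(\zeta)=ue^{C(\zeta)}$.

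Let $S(w;\zeta)$ denote \eqref{eq:Sw} with $\xi$ replaced by $\zeta$. Since
$w(\zeta)$ is a critical point, the derivative of $S(w(\zeta);\zeta)$ is
$-\log w(\zeta)=-\log u-C(\zeta)$. Thus
\[
S(w(\zeta);\zeta)=c_0-\zeta\log u-\int\log(\zeta-a)\,m(da).
\]
The constant $c_0$ is real, because $w(\zeta)\in(u,1/v)$ for large real $\zeta$.
Now take imaginary parts and let $\zeta\to\xi$ from below. We obtain
$\im S(z_c)=\pi\,m([\xi,\infty))$.
\end{proof}

If $z_c\in(1/\beta,\infty)$, then \eqref{eq:table} shows that
$n(r,k)=r+o(N)$, which says nothing about \eqref{eq:event}. To go further we
need contours. In the $w$-plane let $R=\re S$ and $I=(-\infty,-1/\beta)$. The
function $R$ is symmetric about the real axis. It tends to $+\infty$ at $0$ and
$1/v$, and to $-\infty$ at $u$, $-1/\beta$ and $\infty$.

\begin{lem}\label{lem:curves}
Suppose that the roots of $f(w)=\xi$ are $w_1<w_2\le w_3$, all in $I$. Then
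there are three disjoint curves in $\HH$, running from $w_3$ to $0$, from $w_2$
to $u$, and from $w_1$ to $1/v$. The function $R$ is strictly increasing along
the first and the third, and strictly decreasing along the second. If
$w_2=w_3$, the first two leave this point at angles $\pi/3$ and $2\pi/3$.
\end{lem}
\begin{proof}
The bounded harmonic function $\im S$ equals $\pi\tau$ on $I$. One level curve
$\im S=\pi\tau$ enters $\HH$ from each simple root, and two enter from a double
root, at the stated angles. There are no critical points in $\HH$. So the three
curves are disjoint, $R$ is strictly monotone along each, and each ends on the
extended real line.

No curve ends on the closure of $I$, including $\infty$, and no two curves end
at the same point. Otherwise $\im S$ would be constant on the boundary of a
region, apart from finitely many points, and hence constant. By
\eqref{eq:table}, the only remaining endpoints are $0$, $u$ and $1/v$.
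Disjointness determines which curve ends where. The value of $R$ at the endpoint
then determines the direction of monotonicity.
\end{proof}

Together with their reflections, these curves form three nested closed curves.
We denote the one through $w_i$ by $\Gamma_i$, so that $\Gamma_3$ is innermost
and surrounds $-1/\beta$.

\begin{prop}\label{prop:exact}
Suppose that $z_c$ is a simple root in $(1/\beta,\infty)$. If $r/N\to\tau$ and
$k/N\to\kappa$, then $\EE(n(r,k)-r)^2=O(e^{-\eta N})$ for some $\eta>0$.
\end{prop}
\begin{proof}
We have $P(1/\beta)<0$, $P(+\infty)=+\infty$ and $P'(z_c)<0$. So $P$ has a
further root on each side of $z_c$ in $(1/\beta,\infty)$. Thus
Lemma~\ref{lem:curves} applies with $w_1<w_2=w_c<w_3$. By \eqref{eq:fP},
$R(w_2)$ is less than both $R(w_1)$ and $R(w_3)$.

Push $\Gamma_3$ slightly outward to get $W_-$, and push $\Gamma_1$ slightly
inward to get $W_+$. Push $\Gamma_2$ slightly inward and outward to get $T_-$
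and $T_+$. The curves $W_-,T_-,T_+,W_+$ are nested in this order. The points $0$
and $-1/\beta$ are inside $W_-$, the point $u$ is between $T_-$ and $T_+$, and
$1/v$ is outside $W_+$. Moreover $\max_{T_\pm}R<\min_{W_\pm}R$.

Put $\psi(w)=\varphi(w)w^{-M}$. On these curves $N^{-1}\log|\psi|$ converges
uniformly to $R$, up to an additive constant. Hence
\begin{equation}\label{eq:small}
\psi(t)/\psi(w)\ \text{ is exponentially small for }\ t\in T_\pm,\ w\in W_\pm .
\end{equation}

Write $n=n(r,k)$. Sum $K(a,a)$ over $a\ge M$, using a $t$-circle with
$|w|<|t|<1/v$, and then move this circle to $T_+$. We get
\[
\EE\,n=\frac1{(2\pi\ii)^2}\oint_{T_+}\oint_{w=u}\frac{\psi(t)}{\psi(w)}\,\frac{dw\,dt}{(t-w)^2}.
\]
Replace the $w$-circle by $W_+-W_-$. The new double integral is exponentially
small by \eqref{eq:small}. The pole at $w=t$ contributes
\[
\frac1{2\pi\ii}\oint_{T_+}\frac{\psi'(t)}{\psi(t)}\,dt=N+k-M=r .
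\]
So $\EE\,n-r$ is exponentially small.

Since $K^2=K$, we have $\Var n=\sum_{a\ge M>b\ge0}K(a,b)K(b,a)$. We may include
the terms with $b<0$, because \eqref{eq:kernel} gives $K(b,a)=0$ for them. Use a
circle $|t|>|w|$ in $K(a,b)$ and a small circle for the corresponding variable
$t'$ in $K(b,a)$. Summing the two geometric series and moving the contours, we
obtain
\[
\Var n=-\frac1{(2\pi\ii)^2}\oint_{T_+}\oint_{T_-}\psi(t)\psi(t')E(t,t')^2\,dt'\,dt,
\qquad
E=\frac1{2\pi\ii}\oint_{w=u}\frac{dw}{\psi(w)(t-w)(t'-w)}.
\]
Let $J$ be defined like $E$, but with the contour $W_+-W_-$. The residue theorem
gives $E=J-\big(\psi(t)^{-1}-\psi(t')^{-1}\big)/(t-t')$. The integrand therefore
equals
\[
\psi(t)\psi(t')J^2-2J\,\frac{\psi(t')-\psi(t)}{t-t'}
+\frac1{(t-t')^2}\left(\frac{\psi(t')}{\psi(t)}-2+\frac{\psi(t)}{\psi(t')}\right).
\]
The two terms containing $J$ are exponentially small by \eqref{eq:small}. The
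term $-2/(t-t')^2$ integrates to zero. In the term with $\psi(t')/\psi(t)$, move
$t$ to $W_+$. In the term with $\psi(t)/\psi(t')$, move $t'$ to $W_-$. No pole
is crossed, and \eqref{eq:small} applies again. Hence $\Var n$ is exponentially
small.
\end{proof}

\section{The limit shape}\label{sec:shape}

We now deduce Theorem~\ref{thm:main}. First we locate the multiple roots of $P$.

\begin{lem}\label{lem:arc}
A real number $z>1/\beta$ is a multiple root of $P$ if and only if
$(\tau,\kappa)=(\hat\tau(z),\hat\kappa(z))$. If $\beta\le\beta_c$, then $g''<0$
on $(1/\beta,\infty)$. If $\beta>\beta_c$, then $z_*>1/\beta$, and $g''(z)$ has
the sign of $z-z_*$ on $(1/\beta,\infty)$. In the latter case
$0<\hat\tau(z)<1$ and $\hat\kappa(z)>0$ for all $z\ge z_*$.
\end{lem}
\begin{proof}
The equations $P=P'=0$ say that $\kappa=-g'/\beta$ and
$\tau=1-g+(z-1/\beta)g'$. These become \eqref{eq:arc} on using
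\[
g(z)=\frac{(1-\beta x)z}{z-x}+\frac{(y-\beta)z}{1-yz}.
\]
Put $d=(y-\beta)/(x(1-\beta x))$ and $\rho=(yz-1)/(z-x)$. On $(1/\beta,\infty)$
the function $\rho$ increases from $xd$ to $y$, and
\[
g'=\frac{x(1-\beta x)(d-\rho^2)}{(yz-1)^2},\qquad
g''=\frac{2x(1-\beta x)(\rho^3-yd)}{(yz-1)^3}.
\]
The inequality $d<y^2$ is equivalent to $\beta>\beta_c$. If it fails, then
$g''<0$. If it holds, then $\rho_*=(yd)^{1/3}<y$ and
$\rho_*^2>d>xyd>(xd)^2$. So $\rho$ takes the value $\rho_*$ at a point of
$(1/\beta,\infty)$, which is $z_*$, and $g'<0$ for $z\ge z_*$. This gives
$\hat\kappa>0$. Finally, $\hat\tau<1$ because $\rho^2<y^2<y/x$, and $\hat\tau>0$
because $0<(\beta z-1)/(yz-1)<\beta/y<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\chi(\tau,\kappa)=\pi^{-1}\im S(z_c)-\tau$. This function is continuous by
Lemma~\ref{lem:root}, and weakly decreasing in $\kappa$ by
Proposition~\ref{prop:LLN}. When $z_c$ is real, $\chi$ is given by
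\eqref{eq:table}. When $z_c\in\HH$, the equation $S'(z_c)=0$ gives
\begin{equation}\label{eq:grad}
\pi\,\partial_\kappa\chi=-\arg z_c<0,\qquad
\pi\,\partial_\tau\chi=\arg z_c-\arg(z_c-1/\beta).
\end{equation}

Fix $\tau$. For large $\kappa$ the function $P$ has two roots in $(x,1/y)$,
since it tends to $+\infty$ at both ends and is negative at the midpoint. The
third root lies in $(1/\beta,\infty)$ and has $P'>0$. So $z_c\in(x,1/y)$ and
$\chi=-\tau$. Therefore
\[
\kappa_0=\sup\big(\{0\}\cup\{\kappa>0:\chi(\tau,\kappa)\ge0\}\big)
\]
is finite.

Let $r=\lceil\tau N\rceil$. We claim that $\lambda_r/N\to\kappa_0$ in
probability. If $\kappa>\kappa_0$, then
$\PP(\lambda_r\ge\lceil\kappa N\rceil)\to0$ by \eqref{eq:event} and
Proposition~\ref{prop:LLN}. Now let $0<\kappa<\kappa_0$. It is enough to find
$\kappa'\in(\kappa,\kappa_0)$ with
$\PP(\lambda_r\ge\lceil\kappa'N\rceil)\to1$. If $\chi>0$ somewhere on this
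interval, Proposition~\ref{prop:LLN} provides such a point. Otherwise $\chi=0$
on the interval. Then $z_c\in(1/\beta,\infty)$ throughout, by \eqref{eq:grad}
and \eqref{eq:table}. The equation $\hat\tau(z)=\tau$ has finitely many
solutions, so $z_c$ is simple for all but finitely many $\kappa'$. For these
$\kappa'$ we apply Proposition~\ref{prop:exact}. This proves the claim.

Next we show that, for $\kappa>0$, we have $(\tau,\kappa)\in\mathcal C$ if and
only if $\kappa=\kappa_0$. We use that $\partial_\kappa P=\beta z-1>0$ for
$z>1/\beta$ and that $P''=g''$.

Suppose that $\kappa=\kappa_0>0$, so that $\chi=0$. If $z_c\in\HH$, then (a)
holds. Otherwise $z_c\in(1/\beta,\infty)$. If $z_c$ were a simple root, or a
double root with $g''(z_c)<0$, then the roots near $z_c$ would stay real after a
small increase of $\kappa$. Then $\chi$ would stay zero, contrary to the
definition of $\kappa_0$. So $z_c$ is a multiple root with $g''(z_c)\ge0$, and
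(b) holds by Lemma~\ref{lem:arc}.

Conversely, if (a) holds, then $\chi=0$, and $\kappa=\kappa_0$ by
\eqref{eq:grad}. If (b) holds, then $z$ is a double root with $P''(z)>0$, or a
triple root. In both cases a small increase of $\kappa$ produces a root in $\HH$
close to $z$. By Lemma~\ref{lem:root} and continuity, $z_c=z$ at
$(\tau,\kappa)$, so $\chi(\tau,\kappa)=0$. By \eqref{eq:grad}, $\chi$ is
negative for slightly larger $\kappa$. Hence $\kappa=\kappa_0$.

Thus $\Lambda(\tau)=\kappa_0$, and \eqref{eq:ode} follows from \eqref{eq:grad}.
Finally, the rows with indices $\lceil j\varepsilon N\rceil$, $j\ge1$, determine
the rotated and scaled boundary up to a uniform error $O(\varepsilon)$. So the
convergence of the rows implies uniform convergence of the boundary.
\end{proof}

\section{Fluctuations along the rational arc}\label{sec:TW}

It remains to prove Theorem~\ref{thm:TW}. Proposition~\ref{prop:exact} reduces
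the problem to the probability that an interval is fully occupied, and we
evaluate that probability by the usual steepest descent method. Recall that
$F_2(s)$ is the Fredholm determinant $\det(1-\mathsf A)$ on $L^2(s,\infty)$,
where
\[
\mathsf A(X,Y)=\frac1{(2\pi\ii)^2}\int\!\!\int
\frac{e^{\zeta^3/3-X\zeta}}{e^{\omega^3/3-Y\omega}}\,\frac{d\omega\,d\zeta}{\zeta-\omega}.
\]
Here $\zeta$ runs upward along the rays $1+\mathbb R_+e^{\pm\pi\ii/3}$, and
$\omega$ runs upward along the rays $-1+\mathbb R_+e^{\pm2\pi\ii/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:TW}]
Put $r=\lceil\tau N\rceil$ and $k=\lceil\kappa N-s\sigma N^{1/3}\rceil$. We saw
in Section~\ref{sec:shape} that $z_c=z$ is a double root with $P''(z)>0$. Since
$P(1/\beta)<0$, the third root lies in $(1/\beta,z)$. Hence
Lemma~\ref{lem:curves} applies with $w_1<w_2=w_3=w_c$, and $R(w_1)>R(w_c)$ by
\eqref{eq:fP}.

Let $\varepsilon>0$ be small. Replacing $\tau$ by $\tau-\varepsilon$ lowers $P$
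and splits $z$ into two simple real roots, one of which is the new $z_c$. Put
$r'=r-\lfloor\varepsilon N\rfloor$. By Proposition~\ref{prop:exact}, we have
$n(r',k)=r'$ with probability tending to $1$. On this event, $n(r,k)\ge r$ holds
if and only if every site of
$V=\{M,\dots,M+\lfloor\varepsilon N\rfloor-1\}$ is occupied. Therefore
\begin{equation}\label{eq:full}
\PP(\lambda_r\ge k)=\det(K(a,b))_{a,b\in V}+o(1).
\end{equation}

Near $w_c$ use the coordinate $p=\log(w/w_c)$, so that
$d/dp=z(1-\beta z)\,d/dz$. Define $c>0$ by $2c^3=z^2(\beta z-1)^2g''(z)$. Then
$\sigma=c/(\beta z-1)$, and \eqref{eq:fP} gives
\[
S(w)-S(w_c)=\tfrac13c^3p^3+O(p^4).
\]
The derivative of $\log((1+\beta w)/w)$ with respect to $p$ at $w_c$ is
$\beta z-1$. Put $h=cN^{1/3}$ and $\psi(w)=\varphi(w)w^{-M}$ as before. For
$p=\zeta/h$ in a small fixed disc we obtain
\begin{equation}\label{eq:local}
\frac{\psi(w)}{\psi(w_c)}
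=\exp\Big(\frac{\zeta^3}3-s\zeta+O\big(N^{-1/3}(1+|\zeta|^4)\big)\Big).
\end{equation}

We now choose contours. Fix a small $\delta>0$. Inside $|p|\le\delta$ the curves
$\Gamma_2$ and $\Gamma_3$ are tangent at $p=0$ to the directions
$e^{\pm\pi\ii/3}$ and $e^{\pm2\pi\ii/3}$, respectively. Replace them there by
the rays used in $\mathsf A$, scaled by $1/h$. Join these rays to the rest of
the curves by short arcs of $|p|=\delta$. Make small detours at $u$ and $0$,
leaving both points on the inner side, and call the resulting curves $T$ and
$W_-$. Let $W_+$ be $\Gamma_1$ pushed slightly inward. There is $\eta>0$ such
that, apart from the rays,
\begin{equation}\label{eq:far}
R\le R(w_c)-\eta\ \text{ on }T,\qquad R\ge R(w_c)+\eta\ \text{ on }W_\pm .
\end{equation}
We take $\varepsilon$ so small that $\varepsilon\,\big|\log|w/w_c|\big|\le\eta/4$
on all three curves.

In \eqref{eq:kernel} let $t$ run over $T$, and replace the $w$-circle by
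$W_+-W_-$. The pole at $w=t$ contributes $\delta_{ab}$. So
$w_c^{a-b}K(a,b)=\delta_{ab}-\widehat K(a,b)$, where
\[
\widehat K(a,b)=\frac1{(2\pi\ii)^2}\oint_T\oint_{W_--W_+}
\frac{\psi(t)}{\psi(w)}\,\frac{(w/w_c)^{b-M}}{(t/w_c)^{a-M}}\,\frac{dw\,dt}{t(t-w)} .
\]
For $a,b\in V$ put $X=(a-M)/h$ and $Y=(b-M)/h$. On the rays write
$t=w_ce^{\zeta/h}$ and $w=w_ce^{\omega/h}$. The middle factor of the integrand
is then $e^{Y\omega-X\zeta}$, whose modulus is at most $e^{-X-Y}$. By
\eqref{eq:local}, if $\delta$ is small, the first factor is
$O(e^{-(|\zeta|^3+|\omega|^3)/6})$.

If $t$ is not on the rays, then \eqref{eq:far} and the choice of $\varepsilon$
give
\[
\big|\psi(t)/\psi(w_c)\big|\,|t/w_c|^{M-a}\le e^{-\eta N/2}
\]
for large $N$. The corresponding bound holds for the factor in $w$. Also
$|t-w|^{-1}=O(h)$ and $X,Y=O(N^{2/3})$. It follows that
\[
h\,\widehat K(a,b)=O(e^{-X-Y})\quad\text{uniformly for $a,b\in V$.}
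\]
By dominated convergence, $h\,\widehat K(a,b)-\mathsf A(X+s,Y+s)\to0$ uniformly
for bounded $X,Y$.

The factor $w_c^{a-b}$ does not change the determinant in \eqref{eq:full}. Expand
$\det(1-\widehat K)$ as a Fredholm series. Each term is a Riemann sum of mesh
$1/h$ and converges to the corresponding term for $\mathsf A$ on $(s,\infty)$.
Hadamard's inequality and the uniform bound allow us to pass to the limit in the
series. The limit is $F_2(s)$.
\end{proof}

\begin{remark}
We have not determined the fluctuations at points of type (a), or at the
endpoint $z=z_*$ of the arc, where the cubic has a triple root. By
\eqref{eq:event}, both are now questions about a determinantal process with
nonnegative weights.
\end{remark}

\end{document}
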